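# Massive particle interferometry with quantum solitons at arbitrarily high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an interferometer in which a bright soliton of $N$ attractive bosons is split and recombined by a barrier in a harmonic trap. Naldesi *et al.* [SciPost Phys. **15**, 187 (2023)] found numerically, for five and six atoms, that fringes of reduced visibility survive above the threshold for complete dissociation. Here we prove that the visibility can be brought arbitrarily close to one, for every $N$ and every ratio $\eta\ge1$ of kinetic to dissociation energy. With a smooth barrier, two collisions suffice: a width of order $N^{1/3}\sqrt{\eta\ln(N\eta)}$ soliton lengths yields a NOON state and Heisenberg-limited fringes. With the $\delta$ barrier of the original work, NOON states and full visibility are approached through repeated passages.

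## I. Introduction

A bright soliton that meets a barrier can emerge in a superposition of "all atoms reflected" and "all atoms transmitted" [1,2]. Such a NOON state accumulates phase $N$ times faster than a single atom. Its standard description treats the center of mass (CoM) as one particle, moving in the barrier averaged over the soliton density [1,3]. Weiss and Castin gave rigorous error bounds for this description [4]. Gertjerenken *et al.* used it to derive the fringes of a two-collision interferometer in a harmonic trap [5,6]. These bounds, and the predictions based on them, require a kinetic energy too small to remove even one atom from the soliton.

Less is known at higher energy. A fast soliton is cut into two pieces by a narrow barrier [5,7]. For two atoms, interference has been found in states far from a NOON state [8], and odd partial waves do not dissociate on a $\delta$ barrier [9]. Our starting point is the work of Naldesi *et al.* [10]. They simulated the complete cycle for $N=5$ and $6$ and observed fringes although total dissociation was energetically allowed. They left open what governs the loss of visibility and how far the visibility can be raised.

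In the present paper we treat the continuum $N$-body problem analytically. Our main result is that the energy places no limit on the visibility. For a smooth barrier, we bound the distance between the exact state and the ideal one in terms of the barrier crossing time, with constants independent of $N$ and of the energy. For the $\delta$ barrier, we show that the trap can suppress breakup while elastic reflection builds up over many passages.

The robustness of solitons in slowly varying potentials is known at the mean-field level [11], where no NOON state can form. Our first proof uses the first-order dressing of adiabatic perturbation theory, which is known to tolerate perturbations that close a gap [12]. The $\sqrt N\,U''$ scaling of the coupling between a broad barrier and the internal motion already appears in Ref. [4]. What we add is control of the whole cycle, uniformly in $N$, with all breakup channels open and with the CoM at the top of the barrier.

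## II. Description of the model system

We set $\hbar=m=1$ and consider $N\ge2$ bosons with coupling $g<0$:

$$
H=\sum_{i}\Big[-\tfrac12\partial_i^2+\tfrac12\omega^2x_i^2+Fx_i+U(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

The initial state $\psi(0)$ is the ground state of a trap of the same frequency centered at $-L_0$, without barrier or force. For $U=\tilde g\,\delta(x)$, this is the continuum model of Ref. [10] with equal preparation and mirror frequencies.

We move the origin to the minimum of $\frac12\omega^2x^2+Fx$. The force then disappears, the barrier sits at $d=F/\omega^2$, and the initial state is centered at $-L_0+d$. Let $X$ be the CoM coordinate, $y_i=x_i-X$ and $I=\sum_iy_i^2$. Up to a constant,

$$
H=H_{\rm cm}+H_{\rm int}+\tfrac12\omega^2I+\sum_iU(X+y_i-d),\qquad H_{\rm cm}=-\frac{\partial_X^2}{2N}+\frac{N\omega^2X^2}{2}. \tag{2}
$$

We need two exact properties of the free internal Hamiltonian $H_{\rm int}$ [13,14], both collected in Sec. II of Ref. [4].

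First, its ground state is $\phi\propto\exp(-\frac{|g|}{2}\sum_{i<j}|y_i-y_j|)$. Its binding energy $E_{\rm diss}$ and the gap $\Delta$ to the rest of the spectrum are

$$
E_{\rm diss}=\frac{g^2N(N^2-1)}{24},\qquad \Delta=\frac{g^2N(N-1)}{8}. \tag{3}
$$

We fix the zero of energy by $H_{\rm int}\phi=0$. For functions of $y$, the average $\langle\cdot\rangle$ and the norms $\|\cdot\|_p$ refer to the probability density $\phi^2$.

Second, with the soliton length $\ell=2/(|g|N)$, the density $\rho$ at fixed CoM has the Fourier transform

$$
\tilde\rho(k)=N\langle e^{iky_1}\rangle=N\prod_{n=1}^{N-1}\Big[1+\Big(\frac{k\ell}{2n}\Big)^2\Big]^{-1}. \tag{4}
$$

Its partial-fraction expansion gives Eq. (35) of Ref. [4]. Taking $k=\pm i/\ell$ and using Wallis's product, we obtain, for every $N$,

$$
\langle e^{|y_1|/\ell}\rangle\le\pi. \tag{5}
$$

The CoM motion has period $T=2\pi/\omega$. Its peak velocity, momentum, kinetic energy and packet width are

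$$
v=\omega L_0,\qquad K=Nv,\qquad E=\tfrac12Nv^2=\eta E_{\rm diss},\qquad \sigma=(2N\omega)^{-1/2},
$$

so that $L_0=2K\sigma^2$. The interferometric phase is

$$
\theta=2Kd=\frac{2NFL_0}{\omega}. \tag{6}
$$

As in Ref. [10], the signal is ${\rm Prob}_{\rm left}=\langle\psi|N_L|\psi\rangle/N$, where $N_L$ counts the atoms to the left of the barrier.

We write $\psi\simeq_\varepsilon\psi'$ if $\|\psi-e^{i\gamma}\psi'\|\le\varepsilon$ for some real $\gamma$. The letter $C$ denotes constants that may change from line to line and depend at most on the barrier shape $B$ introduced below.

## III. Interferometric cycle with a smooth barrier

### A. Preparation

Without the barrier, the CoM equation is solved by the coherent state

$$
G(X,t)=(2\pi\sigma^2)^{-1/4}\exp\Big[-\frac{(X-q)^2}{4\sigma^2}+ip(X-q)+iS(t)\Big],
$$

where $q=-L_0\cos\omega t$, $p=K\sin\omega t$, and $S$ is real with $S(0)=0$. Its mirror image $G(-X,t)$ is also a solution, and $G(X,T/2)=-iG(-X,0)$. The intact soliton at the two turning points is described by

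$$
|L\rangle=G(X,0)\,\phi,\qquad |R\rangle=G(-X,0)\,\phi .
$$

The exact initial state is $G(X-d,0)\phi_\omega$. Here $\phi_\omega>0$ is the ground state of $H_{\rm int}+\frac12\omega^2I$, with energy $e_0$. Using $\phi$ as a trial state gives

$$
\Delta\big(1-\langle\phi|\phi_\omega\rangle^2\big)+\tfrac12\omega^2\langle\phi_\omega|I|\phi_\omega\rangle\le e_0\le\tfrac12\omega^2\langle I\rangle\le CN\omega^2\ell^2. \tag{7}
$$

Since $\frac14\le\Delta\ell^2\le\frac12$, it follows that

$$
\|\phi_\omega-\phi\|\le C\frac{\ell^2}{\sigma^2},\qquad \big\|\psi(0)-|L\rangle\big\|\le\frac{|d|}{2\sigma}+C\frac{\ell^2}{\sigma^2}. \tag{8}
$$

### B. Beam splitting

We take $U(x)=U_0B(x/w)$. The shape $B$ is even and four times continuously differentiable, with

$$
B(0)=1,\quad B''(0)=-1,\quad B(z)<1\ \ (z\ne0),\quad |B^{(j)}(z)|\le Ce^{-|z|}\ \ (0\le j\le4).
$$

The Gaussian $e^{-z^2/2}$ is an example. Throughout this section, $\eta\ge1$ and $|d|\le w$.

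The small parameters compare the crossing rate $v/w$ with the gap:

$$
a=\frac{v}{w\Delta},\qquad \lambda=Na^3+\sqrt N\,a^2. \tag{9}
$$

From $v^2\ell^2=\eta(N^2-1)/(3N^2)\ge\frac14$ we get

$$
\ell/w\le a,\qquad h\equiv1/(Kw)\le a. \tag{10}
$$

Let $\bar V(X)=N\langle U(X+y_1-d)\rangle$ be the effective potential of Refs. [1,3]. Let $\Phi_K$ solve $(-\partial_X^2/2N+\bar V)\Phi_K=E\Phi_K$ with the asymptotic form

$$
\Phi_{\rm as}(X)=\begin{cases}e^{iKX}+\mathsf r\,e^{i\theta}e^{-iKX},&X<0,\\ \mathsf t\,e^{iKX},&X>0.\end{cases}
$$

Here $\mathsf r$ and $\mathsf t$ are the amplitudes of the centered barrier.

Appendix A shows that, for $a$ below a constant depending only on $B$, some height $0<U_0\le v^2$ gives $|\mathsf r|^2=|\mathsf t|^2=\frac12$. We fix this height, which is independent of $F$. Since the barrier is even, $\mathsf r=\pm i\mathsf t$. Appendix A also gives, for any $b\ge w\ln(Kw)$,

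$$
|\bar V|\le CEe^{-|X|/w},\qquad \int_{|X|\le2b}|\Phi_K|^2dX\le Cb,\qquad |\Phi_K'|\le CK, \tag{11}
$$

$$
|\Phi_K-\Phi_{\rm as}|+K^{-1}|\Phi_K'-\Phi_{\rm as}'|\le CKw\,e^{-b/w}\qquad(|X|\ge b). \tag{12}
$$

### C. Mirrors and recombination

We choose $\omega$ so that

$$
\sigma=w/\lambda, \tag{13}
$$

and then set $L_0=v/\omega$. The energy spread $v/2\sigma$ of the packet is thus much smaller than the width, of order $v/w$, of the transmission step. The barrier therefore splits all components of the packet alike and does not act as a velocity filter.

### D. The prediction for the fringes, without assuming elastic scattering

**Theorem 1.** *There are constants $\lambda_0>0$ and $C$, depending only on $B$, with the following property. Let $N\ge2$, $g<0$, $\eta\ge1$ and $\lambda\le\lambda_0$, and choose $U_0$ and $\omega$ as above. Then for all $|F|\le\omega^2w$, that is $|\theta|\le2Kw$, the exact $N$-body state satisfies*

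$$
\psi(T/2)\simeq_\varepsilon\mathsf t|R\rangle+\mathsf r e^{i\theta}|L\rangle,\qquad \psi(T)\simeq_\varepsilon e^{i\theta}\sin\theta\,|L\rangle\mp\cos\theta\,|R\rangle, \tag{14}
$$

*where*

$$
\varepsilon=C\sqrt{\lambda\ln(Kw/\lambda)}. \tag{15}
$$

The usual Born–Oppenheimer theorem does not apply here. At fixed $X$, fragments can lie on both sides of the barrier at an energy cost of only $\Delta$, while the intact soliton on top of the barrier has potential energy close to $E$. We therefore construct an approximate $N$-body solution directly and bound its residual.

Set $b=w\ln(K\sigma)$. We may assume $b\le\sigma$, since otherwise the claim is trivial for large enough $C$. For small $\lambda_0$ we then have $8\ell\le w\le b\le\sigma$ and $Kw\ge2$.

#### 1. The deformation of the soliton

Write wavefunctions as multiples of $\phi$. On symmetric functions $u(y)$, the internal Hamiltonian becomes $\mathcal L=\phi^{-1}H_{\rm int}\phi$, with quadratic form $\frac12\langle|\nabla u|^2\rangle$. The gradient is taken within the hyperplane $\sum_iy_i=0$. The gap in Eq. (3) states that

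$$
{\rm Var}\,u\le\frac{\langle|\nabla u|^2\rangle}{2\Delta}.
$$

For real $u$ of zero mean, apply this inequality to $u^2$ and to $u$, and use Cauchy–Schwarz:

$$
\|u\|_4^4={\rm Var}(u^2)+\langle u^2\rangle^2\le\Big(\frac2\Delta+\frac1{2\Delta}\Big)\|u\|_4^2\|\nabla u\|_4^2 .
$$

Hence

$$
\|u\|_4\le\sqrt{\frac{5}{2\Delta}}\,\|\nabla u\|_4. \tag{16}
$$

Next we bound $\mathcal L^{-1}$ on $L^4$ by a standard interpolation argument [15]. The semigroup $e^{-s\mathcal L}$ preserves positivity and constants. The map $u\mapsto e^{-s\mathcal L}(u-\langle u\rangle)$ therefore has norm at most $2$ on $L^\infty$. Its norm on $L^2$ is at most $e^{-s\Delta}$. By the Riesz–Thorin theorem, its norm on $L^4$ is at most $\sqrt2\,e^{-s\Delta/2}$. Integration over $s$ gives

$$
\|\mathcal L^{-1}u\|_4\le\frac{2\sqrt2}{\Delta}\|u\|_4\qquad\text{for }\langle u\rangle=0. \tag{17}
$$

The part of the barrier energy that can excite the soliton is

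$$
W(X,y)=\sum_iU(X+y_i-d)-\bar V(X),\qquad\langle W\rangle=0.
$$

The gradient within the hyperplane is the full gradient with its component along $(1,\dots,1)$ removed. A force common to all atoms thus drops out, and for $j=0,1,2$,

$$
|\nabla\partial_X^jW|^2\le\sum_i\big|U^{(j+1)}(X-d+y_i)-U^{(j+1)}(X-d)\big|^2\le\frac{CU_0^2}{w^{4+2j}}\,e^{-2|X|/w}\sum_iy_i^2e^{2|y_i|/w}.
$$

By Eq. (5) and $w\ge8\ell$, the last sum has $L^2$ norm at most $CN\ell^2$. Also, $U_0/w^2\le a^2\Delta^2$. We define the deformation by $\chi=-\mathcal L^{-1}W$. Equations (16) and (17) then give

$$
\Delta^{-1}\|\partial_X^jW\|_4+\|\partial_X^j\chi\|_4\le C\sqrt N\,a^2\,w^{-j}e^{-|X|/w},\qquad j=0,1,2. \tag{18}
$$

#### 2. The CoM wave during one collision

Let $0\le t\le T/2$, and introduce the envelope

$$
\mu(t)=\sigma^{-1/2}e^{-|q(t)|/4\sigma},\qquad\int_0^{T/2}\mu\,dt\le\frac{4\pi\sqrt\sigma}{v}. \tag{19}
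$$

The integral bound follows from $|q|\ge(2/\pi)v|t-T/4|$.

We first show that, near the barrier, $G$ is almost a plane wave of energy $E$. Put $D=\partial_X-iK$ and $\xi=(X-q)/\sigma$. Then

$$
\sigma DG=\big[-\xi/2+i\sigma(p-K)\big]G,\qquad \sigma|p-K|\le\sigma K\cos^2\omega t\le(q/\sigma)^2.
$$

For $j\le2$, the quantity $\sigma^j|D^jG|$ is therefore at most $C\sigma^{-1/2}[1+|\xi|+(q/\sigma)^2]^2e^{-\xi^2/4}$. Since $|\xi|\ge(|q|-|X|)/\sigma$, we obtain

$$
\sigma^j|D^jG(X,t)|\le C\mu(t)\,e^{|X|/2\sigma},\qquad j=0,1,2. \tag{20}
$$

Let $\alpha(t)=G(0,t)$. At $X=0$, the Schrödinger equation reads $(i\partial_t-E)G=-D^2G/2N-ivDG$. Also, $\partial_X(e^{-iKX}G)=e^{-iKX}DG$. It follows that, for $|X|\le2b$,

$$
|(i\partial_t-E)\alpha|\le C\frac v\sigma\mu,\qquad \big|\partial_X^j\big(G-\alpha e^{iKX}\big)\big|\le CK^j\frac b\sigma\mu\quad(j=0,1). \tag{21}
$$

Choose a smooth partition of unity $\zeta_L+\zeta_0+\zeta_R=1$. Let $\zeta_L=1$ for $X\le-2b$, $\zeta_L=0$ for $X\ge-b$, $\zeta_R(X)=\zeta_L(-X)$, and $|\zeta_L^{(j)}|\le Cb^{-j}$. Define

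$$
\Phi=\zeta_LG_L+\zeta_0\,\alpha\Phi_K+\zeta_RG_R,\qquad G_L=G(X,t)+\mathsf re^{i\theta}G(-X,t),\qquad G_R=\mathsf t\,G(X,t).
$$

The residual $\mathcal R=(H_{\rm cm}+\bar V-i\partial_t)\Phi$ is exactly

$$
\mathcal R=\bar V(\zeta_LG_L+\zeta_RG_R)+\zeta_0\Phi_K\Big(E-i\partial_t+\frac{N\omega^2X^2}2\Big)\alpha-\frac1{2N}\sum_{s=L,R}[\partial_X^2,\zeta_s](G_s-\alpha\Phi_K).
$$

We bound its three terms in turn.

(a) The first is supported in $|X|\ge b$. There $|\bar V|\le C(v/\sigma)e^{-(|X|-b)/w}$, because $Ee^{-b/w}=v/2\sigma$. By Eq. (20), its norm is at most $C(v/\sigma)\mu\sqrt w$.

(b) The second is supported in $|X|\le2b$, where $N\omega^2X^2\le1/(N\sigma^2)\le v/\sigma$. By Eqs. (11) and (21), its norm is at most $C(v/\sigma)\mu\sqrt b$.

(c) The third is supported in $b\le|X|\le2b$. By Eqs. (12) and (21), $|G_s-\alpha\Phi_K|\le Cb\mu/\sigma$ on the support of $\zeta_s'$, and the derivative obeys the same bound with an extra factor $K$. The term is thus pointwise at most $C(v/\sigma)\mu$.

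Together these give

$$
\|\mathcal R\|\le C\frac v\sigma\mu\sqrt b. \tag{22}
$$

Equations (11) and (20) also give

$$
\|\Phi\|\le C,\qquad\|e^{-|X|/w}\Phi\|+K^{-1}\|e^{-|X|/w}\partial_X\Phi\|\le C\mu\sqrt b. \tag{23}
$$

#### 3. The error of the $N$-body wavefunction

We take $\Psi=\Phi\,(1+\chi)\,\phi$, which lies in the domain of each term of Eq. (2). The leading coupling cancels because $\mathcal L\chi+W=0$. What remains is

$$
\phi^{-1}(H-i\partial_t)\Psi=(1+\chi)\mathcal R+\Big[\Phi W\chi-\frac{\partial_X\Phi\,\partial_X\chi}{N}-\frac{\Phi\,\partial_X^2\chi}{2N}\Big]+\frac{\omega^2}2I(1+\chi)\Phi. \tag{24}
$$

By Eq. (18), $\|1+\chi\|_4\le C$ and

$$
\|W\chi\|_2\le\|W\|_4\|\chi\|_4\le CNa^3\frac vw\,e^{-|X|/w}.
$$

With Eq. (23), the square bracket in Eq. (24) therefore has norm at most $C\lambda(v/w)\mu\sqrt b$. The last term has norm at most $C\omega^2\|I\|_4\le CN\omega^2\ell^2$.

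Duhamel's formula bounds the error by the time integral of the residual. Using Eqs. (19) and (22),

$$
\|e^{-iHT/2}\Psi(0)-\Psi(T/2)\|\le C\Big[\sqrt{\frac b\sigma}+\lambda\frac{\sqrt{b\sigma}}w+\frac{\ell^2}{\sigma^2}\Big]. \tag{25}
$$

With the choice (13), each of the first two terms equals $\sqrt{\lambda\ln(Kw/\lambda)}$. The third is at most $\lambda^2$.

#### 4. The two collisions

At $t=0$ and $t=T/2$ the packets are centered at $\pm L_0$. Their parts that lie within $|X|\le 2b$ or on the opposite side have norm at most $C\sigma/L_0\le C\lambda$, by Chebyshev's inequality. The $\zeta_0$ term has norm at most $C\sqrt{b/\sigma}$, and removing $\chi$ costs at most $C\sqrt Na^2$.

Up to errors of the size (15), Eq. (25) therefore gives

$$
ie^{-iHT/2}|L\rangle\approx\mathsf t|R\rangle+\mathsf re^{i\theta}|L\rangle,\qquad ie^{-iHT/2}|R\rangle\approx\mathsf t|L\rangle+\mathsf re^{-i\theta}|R\rangle. \tag{26}
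$$

The second relation is the mirror image of the first, with $d\to-d$. Equations (8) and (26) prove the first part of Eq. (14).

The evolution is unitary, so errors add when Eq. (26) is applied again. Up to a phase, the result is

$$
(\mathsf t^2+\mathsf r^2e^{2i\theta})|L\rangle+2\mathsf{rt}\cos\theta\,|R\rangle .
$$

Inserting $\mathsf r=\pm i\mathsf t$ completes the proof of Theorem 1. ∎

## IV. Repeated passages through a $\delta$ barrier

We now return to the barrier $U=\tilde g\,\delta(x)$ of Ref. [10], for which no crossing is adiabatic. We make the barrier weak and let the soliton oscillate for $j$ periods. The elastic reflection amplitudes from successive periods then add in phase, whereas the breakup amplitudes generically do not.

### A. The prediction for the fringes

**Theorem 2.** *Fix $N\ge2$, $g<0$, any kinetic energy $E>0$, and positive numbers $\Theta$, $\theta_{\max}$ and $\varepsilon$. For all sufficiently small $\omega$ outside a countable set, and all sufficiently large integers $j$ (depending on $\omega$), the choice*

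$$
L_0=\frac v\omega,\qquad\tilde g=\frac{\Theta\,v}{2j\,\tilde\rho(2K)} \tag{27}
$$

*gives, for all $|\theta|\le\theta_{\max}$,*

$$
\psi(jT)\simeq_\varepsilon\cos(\Theta\cos\theta)\,|L\rangle-i\sin(\Theta\cos\theta)\,|R\rangle. \tag{28}
$$

The choice (27) is always possible, because the form factor (4) has no zeros. We derive Eq. (28) in three steps.

### B. Absence of resonances

Without the barrier, the levels of Eq. (2) are $\omega(n+\frac12)+e_\beta$, where the $e_\beta$ are the eigenvalues of $H_{\rm int}+\frac12\omega^2I$. By scaling, $(e_\beta-e_0)/\omega$ depends only on $g/\sqrt\omega$.

A one-dimensional contact potential is infinitesimally form-bounded by the kinetic energy. As a function of the coupling, the trapped internal Hamiltonian is therefore a self-adjoint analytic family of type (B) with compact resolvent. The eigenvalues of such a family can be labeled so that each is analytic along the whole real axis (Ref. [16], Theorem VII.3.9 and Remark VII.4.22).

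The ground state is always simple and so forms one branch. By the min-max principle, every other branch satisfies $e_\beta\ge\Delta$, while $e_0\le CN\omega^2\ell^2$ by Eq. (7). Hence $(e_\beta-e_0)/\omega\to\infty$ as $\omega\to0$.

Each of these countably many ratios is thus a nonconstant analytic function of $\omega$, and it takes integer values only on a countable set. We exclude these frequencies. Then every state $u_n(X)\phi_\omega$, with $u_n$ an eigenfunction of $H_{\rm cm}$, is nondegenerate in the full $N$-body spectrum.

### C. The limit of many passages

At fixed $\omega$, nondegenerate analytic perturbation theory [16] applies to each of these states. The eigenvector changes by $O(\tilde g)$ and the energy by $\tilde g\rho_n+O(\tilde g^2)$, where

$$
\rho_n=\int\rho_\omega(X-d)\,u_n(X)^2\,dX
$$

and $\rho_\omega$ is the density of $\phi_\omega$. The remainders are uniform in $d$, because neither the unperturbed Hamiltonian nor the form bound of the barrier depends on $d$.

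At time $jT$, the unperturbed phase factor is the same for all $n$. By Eq. (27), $\tilde g\,jT=\pi L_0\Theta/\tilde\rho(2K)$ is fixed, while $\tilde g^2jT\to0$.

Expand $G(X,0)=\sum_nc_nu_n$. By unitarity it suffices to treat finitely many terms. Up to a global phase, we obtain the norm limit

$$
e^{-iHjT}G(X,0)\phi_\omega\ \xrightarrow{\,j\to\infty\,}\ \sum_nc_n\exp\Big[-i\Theta\frac{\pi L_0\rho_n}{\tilde\rho(2K)}\Big]u_n\,\phi_\omega. \tag{29}
$$

No internal excitation remains in this limit.

### D. The limit of a weak trap

The weights $|c_n|^2$ are Poissonian with mean $\bar n=E/\omega$. The window $|n-\bar n|\le\bar n^{3/4}$ contains all of the weight except at most $\bar n^{-1/2}$. Appendix B shows that, as $\omega\to0$,

$$
\pi L_0\rho_n=N+(-1)^n\tilde\rho(2K)\cos\theta+o(1), \tag{30}
$$

uniformly in this window and for $|\theta|\le\theta_{\max}$.

The factor $(-1)^n$ is the eigenvalue of the parity operator $\Pi$, which exchanges $|L\rangle$ and $|R\rangle$. Up to a global phase, the exponential in Eq. (29) therefore acts as

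$$
e^{-i\Theta\cos\theta\,\Pi}=\cos(\Theta\cos\theta)-i\sin(\Theta\cos\theta)\,\Pi,
$$

with an error that vanishes as $\omega\to0$. The errors (8) also vanish, since $d=\theta/2K$ is bounded and $\sigma\to\infty$. Choosing first $\omega$ small and then $j$ large proves Theorem 2. ∎

## V. Results

### A. Interferometric signal

Let $\hat n=N_L/N$, so that $0\le\hat n\le1$. Chebyshev's inequality for the position of one atom bounds both $\|(1-\hat n)|L\rangle\|$ and $\|\hat n|R\rangle\|$ by $C(\sigma+\ell)/L_0$. This is at most $C\lambda$ in Theorem 1 and tends to zero with $\omega$ in Theorem 2.

For the smooth barrier we thus obtain, restoring $\hbar$,

$$
\Big|{\rm Prob}_{\rm left}(F)-\sin^2\Big(\frac{2NFL_0}{\hbar\omega}\Big)\Big|\le C\varepsilon. \tag{31}
$$

This is the ideal fringe, which Refs. [5,6,10] derived under the assumption of elastic scattering. Moreover, the probability that the soliton is not in its internal ground state at $T/2$ or at $T$ is at most $\varepsilon^2$.

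To find a sufficient barrier width, set $a=\kappa N^{-1/3}[\ln(N\eta)]^{-1/2}$ with $\kappa$ small. Then $\lambda\le3\kappa^2/\ln(N\eta)$. Since $Kw=2\eta(N+1)/(3a)\le N\eta/a$ and $\lambda\ge a^3$, we also have

$$
\ln(Kw/\lambda)\le C\ln(N\eta)\ln(e/\kappa).
$$

Consequently,

$$
\varepsilon\le C\kappa\sqrt{\ln(e/\kappa)},\qquad w\le\frac{4}{\sqrt3\,\kappa}\,\ell\,N^{1/3}\sqrt{\eta\ln(N\eta)}. \tag{32}
$$

A single value of $\kappa$ therefore secures any prescribed visibility below one, for all atom numbers and all energies above the threshold. Up to logarithms, the period scales as $\eta N^{5/3}/\Delta$ and the arm length as $\eta^{3/2}N^{5/3}\ell$.

For the $\delta$ barrier, Theorem 2 with $\Theta=\pi/2$ gives, to any desired accuracy,

$$
{\rm Prob}_{\rm left}(F)=\cos^2\Big[\frac\pi2\cos\Big(\frac{2NFL_0}{\hbar\omega}\Big)\Big]. \tag{33}
$$

This signal runs from $0$ to $1$. It has the same period, zeros and maxima as the ideal fringe.

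### B. Quantum Fisher information

Reference [10] measures the quality of the split state by $f={\rm Var}(N_L)/N^2$, which cannot exceed $\frac14$. By Eq. (14), the expectation values of $\hat n$ and $\hat n^2$ at $T/2$ both equal $\frac12+O(\varepsilon)$. Hence

$$
f\ge\tfrac14-C\varepsilon. \tag{34}
$$

The quantum Fisher information for a phase imprinted on each atom of one arm is then $4\,{\rm Var}(N_L)\ge N^2(1-C\varepsilon)$, which approaches the Heisenberg limit $N^2$. The $\delta$ barrier gives the same conclusion at $\Theta=\pi/4$ and $F=0$.

Atom counting is enough to exploit this sensitivity. By Eq. (31), a single run distinguishes $F=0$ from $F=\pi\hbar\omega/(4NL_0)$ with error probability at most $C\varepsilon$.

## VI. Conclusions

We have proved that a soliton interferometer can come arbitrarily close to unit visibility and maximal Fisher information, for any atom number and arbitrarily far above complete dissociation. For a smooth barrier, the error is controlled by the ratio of the crossing rate to the one-atom gap. At a fixed value of that ratio, the energy enters the bound only through a logarithm. The number of atoms that the soliton is energetically allowed to lose thus does not determine the visibility.

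The results have three limitations:

- They concern the lossless continuum model at fixed $N$. We have not estimated the corrections from a finite lattice spacing.
- We have not evaluated the constants in Theorem 1 and do not claim that the exponent $1/3$ is optimal. The barrier height must also be tuned to a relative precision finer than $1/(Kw)$.
- Theorem 2 gives no upper bound on the number of passages. Since $\tilde\rho(2K)\le N(1+\eta/3)^{1-N}$, a barrier with $\tilde g\le v$ needs a number that grows exponentially with $N$. Only the smooth-barrier scheme is shown to scale polynomially.

## Appendix A: Scattering at the top of the effective barrier

Put $z=(X-d)/w$, $\bar B(z)=\langle B(z+y_1/w)\rangle$ and $\hat B=\bar B/\bar B(0)$. By Eqs. (5) and (10), for small $a$ the function $\hat B$ is even and obeys $|\hat B^{(j)}|\le Ce^{-|z|}$. It also differs from $B$ by at most $Ca$, together with its first two derivatives. In particular, $1-\hat B(z)$ is bounded above and below by positive multiples of $\min(z^2,1)$.

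Parametrize the height by $NU_0\bar B(0)=(1-h\nu)E$ with $|\nu|\le1$. This gives $0<U_0\le v^2$ and the bound on $\bar V$ in Eq. (11). In the variable $s=z/\sqrt h$, the stationary equation is

$$
\partial_s^2\Phi_K+Q\Phi_K=0,\qquad Q(s)=\frac{1-\hat B(\sqrt h\,s)}h+\nu\hat B(\sqrt h\,s).
$$

As $a\to0$, $Q$ converges to $s^2/2+\nu$ on bounded intervals, together with its first derivative, uniformly in $N$, $\eta$ and $\nu$. Beyond a fixed $|s|=s_0$, $Q$ is comparable to $\min(s^2,1/h)$, and

$$
|Q'|\le CQ^{1/2}e^{-|z|},\qquad|Q''|\le Ce^{-|z|}.
$$

For $|s|\ge s_0$ we use the Liouville–Green basis $f_\pm=Q^{-1/4}\exp(\pm i\int\sqrt Q\,ds)$ [17]. Write $\Phi_K=A_+f_++A_-f_-$ and $\partial_s\Phi_K=A_+f_+'+A_-f_-'$. Variation of constants gives

$$
|A_\pm'|\le\tfrac12\big|Q^{-1/4}(Q^{-1/4})''\big|\,(|A_+|+|A_-|)\le CQ^{-3/2}e^{-|z|}\,(|A_+|+|A_-|).
$$

For $Y\ge s_0$, the integral of $Q^{-3/2}e^{-|z|}$ over $|s|\ge Y$ is at most $C(Y^{-2}+h)$. By Grönwall's inequality, the transfer matrices for $A_\pm$ on these two half-lines are $1+O(Y^{-2}+h)$. On $[-Y,Y]$, the transfer matrix converges to that of the parabolic barrier.

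Letting first $a\to0$ and then $Y\to\infty$, we find that $|\mathsf t|^2$ tends to the transmission probability for $Q=s^2/2+\nu$. This is given by Kemble's formula [18]:

$$
|\mathsf t|^2\to\frac1{1+e^{-\sqrt2\,\pi\nu}} .
$$

For small $a$, the values at $\nu=\pm1$ lie on opposite sides of $\frac12$. By continuity, some $\nu\in(-1,1)$ gives exactly $\frac12$.

At $s=-\infty$ we have $|A_\pm|\le h^{-1/4}$. The transfer matrices above, taken with $Y=s_0$, are uniformly bounded. Therefore

$$
|\Phi_K|^2\le C\Big(1+\frac1{\sqrt h+|z|}\Big),\qquad|\partial_X\Phi_K|\le CK.
$$

Integrating the first bound over $|X|\le2b$ gives $C[b+w\ln(1/h)]\le Cb$, which proves Eq. (11).

Finally, for $X\ge b$,

$$
\Phi_K(X)-\Phi_{\rm as}(X)=\frac2v\int_X^\infty\sin[K(X'-X)]\,\bar V(X')\Phi_K(X')\,dX',
$$

and an analogous formula holds for $X\le-b$. In these regions $|\Phi_K|\le C$, so Eq. (12) follows from these formulas and their derivatives.

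## Appendix B: Calculation of $\rho_n$ for a weak trap

The oscillator functions obey $u_n''+(K_n^2-N^2\omega^2X^2)u_n=0$, with $K_n^2=N\omega(2n+1)$. In the window of Sec. IV D, $K_n\to K$ uniformly as $\omega\to0$. Their initial data are

$$
u_{2k}(0)^2=\sqrt{\frac{N\omega}\pi}\,4^{-k}\binom{2k}k,\qquad u_{2k+1}'(0)^2=2N\omega(2k+1)\,u_{2k}(0)^2,
$$

together with $u_{2k}'(0)=u_{2k+1}(0)=0$. Stirling's formula gives $\pi L_0[u_n(0)^2+u_n'(0)^2/K_n^2]\to2$. By continuous dependence on the coefficients and the initial data,

$$
\pi L_0u_n(X)^2=1+(-1)^n\cos2KX+o(1), \tag{B1}
$$

uniformly on bounded intervals.

The quantity $u_n'^2+(K_n^2-N^2\omega^2X^2)u_n^2$ is nonincreasing in $|X|$. Hence $L_0u_n^2$ is uniformly bounded for $|X|\le L_0/2$. By Eq. (8), $\rho_\omega\to\rho$ in $L^1$. We may therefore insert Eq. (B1) in this part of the integral defining $\rho_n$.

For $|X|>L_0/2$ we use $u_n^2\le\|u_n\|\,\|u_n'\|\le K_n$. By Eq. (7), the weight of $\rho_\omega(X-d)$ in this region is at most $\langle I\rangle/(L_0/2-|d|)^2$. Its contribution to $\pi L_0\rho_n$ thus vanishes as $L_0\to\infty$.

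Since $\int\rho(X-d)\cos2KX\,dX=\tilde\rho(2K)\cos\theta$, Eq. (30) follows.

## References

[1] C. Weiss and Y. Castin, Phys. Rev. Lett. **102**, 010403 (2009).

[2] A. I. Streltsov, O. E. Alon, and L. S. Cederbaum, Phys. Rev. A **80**, 043616 (2009).

[3] K. Sacha, C. A. Müller, D. Delande, and J. Zakrzewski, Phys. Rev. Lett. **103**, 210402 (2009).

[4] C. Weiss and Y. Castin, J. Phys. A **45**, 455306 (2012); arXiv:1207.7131.

[5] B. Gertjerenken, T. P. Billam, L. Khaykovich, and C. Weiss, Phys. Rev. A **86**, 033608 (2012); arXiv:1208.2941.

[6] B. Gertjerenken, T. P. Wiles, and C. Weiss, arXiv:1508.00656.

[7] J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys. **274**, 187 (2007).

[8] B. Gertjerenken, arXiv:1310.7812.

[9] J. Polo Gomez, A. Minguzzi, and M. Olshanii, arXiv:1806.01820.

[10] P. Naldesi, J. Polo, P. D. Drummond, V. Dunjko, L. Amico, A. Minguzzi, and M. Olshanii, SciPost Phys. **15**, 187 (2023); arXiv:2210.09944.

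[11] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

[12] G. Nenciu, J. Math. Phys. **43**, 1273 (2002); S. Teufel, Commun. Math. Phys. **373**, 621 (2020).

[13] J. B. McGuire, J. Math. Phys. **5**, 622 (1964); Y. Castin and C. Herzog, C. R. Acad. Sci. Paris, Sér. IV **2**, 419 (2001).

[14] F. Calogero and A. Degasperis, Phys. Rev. A **11**, 265 (1975).

[15] P. Cattiaux, A. Guillin, and C. Roberto, Electron. Commun. Probab. **15**, 270 (2010).

[16] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).

[17] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.

[18] E. C. Kemble, Phys. Rev. **48**, 549 (1935); L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §50.
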